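# A short proof of the structure theorem for atomic representations of rank 2 graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidson, Power and Yang proved that a connected atomic ∗-representation of a single-vertex 2-graph is the minimal ∗-dilation of a group construction, is irreducible exactly when its symmetry group is trivial, and in general is a direct sum or integral of irreducible ones. We give a short self-contained proof. It has no case distinctions, uses no dilation theorem, and works in every rank. The main step is a pumping argument that produces the whole group construction from the powers of one word.

## 1. Introduction

The main theorem of Davidson, Power and Yang [5, §5] reads as follows.

> Every atomic ∗-representation of $\mathbb F_\theta^+$ with connected graph is the minimal ∗-dilation of a group construction representation. It is irreducible if and only if its symmetry group is trivial. In general, it decomposes as a direct sum or direct integral of irreducible group construction representations.

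**Previous proofs.** The proof in [5] starts from the rank 1 classification of Davidson and Pitts [4] and the dilation theorem of [6]. It divides the representations into six types and analyses them case by case.

The simplest proof I know of is due to Davidson and Yang [7], who avoid the cases and treat every rank. They use the Skalski–Zacharias dilation theorem [11], the fact that dilation preserves atomicity, and the normalisation of scalars from [5]. They then extend a partial group construction one layer at a time, by a maximality argument and a diagonal argument. As stated in the arXiv version, that extension step needs a correction; see §5.3.

Related work treats representations induced from isotropy groups [9], purely atomic representations of $k$-graphs [8], and dilations of finite-dimensional representations [3]. As far as I know, none of it yields the group construction.

**What is new.** The contribution is the proof, which simplifies the earlier ones in three ways.

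1. The group construction is given by one formula, $\gamma(p)=T^{j\,d(w)-p}(w^jz)$, where the word $w$ comes from one use of the pigeonhole principle (Lemma 2). This replaces both the case analysis and the layer-by-layer extension.
2. The scalars are removed at the start, by extending one character (Lemma 1).
3. One explicit unitary decomposes the representation and its group construction simultaneously. No dilation has to be constructed, and no spectral measure has to be lifted.

The only outside facts used are the structure of subgroups of $\mathbb Z^k$ and the fact that a countable abelian group $H$ is an orthonormal basis of $L^2(\widehat H)$.

**Borrowed ideas.** Branching systems and their coding by tails come from Bratteli and Jorgensen [2]. The sets $D(x,y)$ below come from the path groupoid of Kumjian and Pask [10]. The irreducibility argument is standard; compare [1, 2, 8]. Fourier analysis on the symmetry group is used in [5], and so is the idea of repeating a segment found by pigeonhole, for types 2 and 3bii. The name "pumping" comes from automata theory.

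## 2. Definitions and statement

### Representations

Let $\mathbb N=\{0,1,2,\dots\}$. Order $\mathbb Z^k$ coordinatewise, let $\varepsilon_1,\dots,\varepsilon_k$ be its standard basis, and put $\mathbf 1=(1,\dots,1)$.

Throughout, $\Lambda$ is a single-vertex $k$-graph. That is, $\Lambda$ is a monoid with a homomorphism $d:\Lambda\to\mathbb N^k$ such that each $\Lambda^n=d^{-1}(n)$ is finite and nonempty, and multiplication $\Lambda^m\times\Lambda^n\to\Lambda^{m+n}$ is bijective. For $k=2$ these are the semigroups $\mathbb F_\theta^+$, with $\Lambda^{\varepsilon_1}=\{e_i\}$ and $\Lambda^{\varepsilon_2}=\{f_j\}$.

A *∗-representation* is a representation $\pi$ of $\Lambda$ by isometries such that $\sum_{w\in\Lambda^n}\pi(w)\pi(w)^*=I$ for $n=\varepsilon_1,\dots,\varepsilon_k$, and hence for all $n$. It is *atomic* if it permutes an orthonormal basis $(\xi_x)_{x\in X}$ up to scalars. In that case $\pi(w)\xi_x\in\mathbb T\xi_{wx}$ for an action of $\Lambda$ on $X$. The *graph* has vertex set $X$ and an edge from $x$ to $ex$ for each generator $e$.

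A ∗-representation $\pi$ is a *minimal ∗-dilation* of a representation $\sigma$ on a subspace $\mathcal M$ if $\sigma(w)=P_{\mathcal M}\pi(w)|_{\mathcal M}$ for all $w$, and $\pi(\Lambda)\mathcal M$ has dense span.

A *group construction* on a quotient group $G$ of $\mathbb Z^k$ is a representation $\sigma$ of $\Lambda$ on $\ell^2(G)$ of the form
$$
\sigma(e)\delta_g=\begin{cases}\alpha_i(g)\,\delta_{g+\varepsilon_i}&\text{if }e=t_i(g),\\ 0&\text{otherwise,}\end{cases}\qquad e\in\Lambda^{\varepsilon_i},
$$
where $t_i:G\to\Lambda^{\varepsilon_i}$ and $\alpha_i:G\to\mathbb T$. Its *symmetry group* is $\{h\in G: t_i(g+h)=t_i(g)\text{ for all }g,i\}$.

### Branching systems

A *branching system* is a nonempty set $X$ with an action of $\Lambda$ such that $(w,x)\mapsto wx$ is a bijection $\Lambda^n\times X\to X$ for every $n$. The index set of an atomic ∗-representation is a branching system, because the vectors $\pi(w)\xi_x$ with $(w,x)\in\Lambda^n\times X$ form an orthonormal basis. Conversely, a branching system $X$ and a character $\varphi$ of $\mathbb Z^k$ define an atomic ∗-representation on $\ell^2(X)$ by
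$$
\pi_{X,\varphi}(w)\delta_x=\varphi(d(w))\,\delta_{wx}.
$$

For each $n\in\mathbb N^k$, a point $x$ factors uniquely as $x=\tau_n(x)\,T^nx$ with $\tau_n(x)\in\Lambda^n$ and $T^nx\in X$. We call $T^nx$ a *shift* of $x$. Uniqueness gives
$$
T^{m+n}=T^mT^n,\qquad \tau_{m+n}(x)=\tau_m(x)\,\tau_n(T^mx).\tag{1}
$$
In particular $\tau_n(x)$ determines $\tau_m(x)$ for $m\le n$.

The *tail* of $x$ is $\tau(x)=(\tau_n(x))_n$. Write $x\sim y$ if $\tau(x)=\tau(y)$. Since $\tau_{d(u)+n}(ux)=u\,\tau_n(x)$, words $u,v$ of equal degree satisfy
$$
ux\sim vy\iff u=v\text{ and }x\sim y.
$$
So the set of tails $\Omega=\tau(X)$ is a branching system under $w\tau(x)=\tau(wx)$. The map $\tau:X\to\Omega$ commutes with the shifts and preserves each $\tau_n$. In particular, distinct points of $\Omega$ have distinct tails.

In any branching system put
$$
D(x,y)=\{m-n:\ m,n\in\mathbb N^k,\ T^mx=T^ny\}.
$$
If $T^mx=T^ny$ and $T^py=T^qz$, then $T^{m+p}x=T^{n+q}z$. Hence
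$$
D(x,y)+D(y,z)\subseteq D(x,z),\qquad D(y,x)=-D(x,y),\qquad d(w)\in D(wx,x).\tag{2}
$$
Thus two points lie in the same component of the graph exactly when they have a common shift.

Suppose $X$ is connected. Then $X$ is countable. By (2), $K_X=D(x,x)$ is a subgroup of $\mathbb Z^k$ independent of $x$, and every $D(x,y)$ is a coset of it. The same applies to $\Omega$, which is also connected. Set
$$
K=K_X=\{m-n:T^mx=T^nx\},\qquad L=K_\Omega=\{m-n:T^mx\sim T^nx\},
$$
$$
G=\mathbb Z^k/K,\qquad H=L/K .
$$
So $L$ is the group of eventual periods of any tail. As in [5], $H$ is called the *symmetry group* of the atomic representation.

### The theorem

**Theorem.** *Let $\pi$ be an atomic ∗-representation of $\Lambda$ with connected graph.*

**(a)** *$\pi$ is the minimal ∗-dilation of a group construction $\sigma$ on $G$ which has constant scalars $\alpha_i$ and symmetry group exactly $H$.*

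**(b)** *With respect to normalised Haar measure,*
$$
\pi\cong\int_{\widehat H}^{\oplus}\pi_\chi\,d\chi,\qquad \sigma\cong\int_{\widehat H}^{\oplus}\sigma_\chi\,d\chi .
$$
*Here each $\sigma_\chi$ is an irreducible group construction on $G/H$ with trivial symmetry group, and its minimal ∗-dilation $\pi_\chi$ is atomic and irreducible. If $H$ is finite, the integrals are direct sums.*

**(c)** *$\pi$ is irreducible if and only if $H=0$. The same holds for $\sigma$.*

The case $k=2$ is the theorem of [5]. By (a), it does not matter whether "its symmetry group" refers to $\pi$ or to $\sigma$.

We shall extend characters as follows. Given a subgroup $M\le\mathbb Z^k$, choose a basis $b_1,\dots,b_k$ of $\mathbb Z^k$ and positive integers $n_1,\dots,n_r$ such that $n_1b_1,\dots,n_rb_r$ is a basis of $M$. For a character $\chi$ of $M$, let $\tilde\chi(b_i)$ be the principal $n_i$-th root of $\chi(n_ib_i)$ for $i\le r$, and let $\tilde\chi(b_i)=1$ for $i>r$. Then $\tilde\chi$ is a character of $\mathbb Z^k$ extending $\chi$, and $\chi\mapsto\tilde\chi$ is Borel.

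## 3. Four lemmas

In this section $X$ is a connected branching system with a fixed base point $o$.

**Lemma 1 (scalars).** *Let $\pi$ be an atomic ∗-representation with index set $X$. After multiplying the basis vectors by unimodular scalars, $\pi=\pi_{X,\varphi}$ for some character $\varphi$.*

*Proof.* The set of unit vectors $\tilde X=\bigcup_x\mathbb T\xi_x$ is a branching system under $\pi$, and its shifts commute with scalars. Put
$$
\Gamma=\{(m-n,\lambda):T^n\xi_o=\lambda T^m\xi_o\}\subseteq\mathbb Z^k\times\mathbb T .
$$
This is a subgroup, by the computation preceding (2). Its projection to $\mathbb Z^k$ is $K$, and $(0,\lambda)\in\Gamma$ forces $\lambda=1$. So $\Gamma$ is the graph of a character of $K$. Extend this to a character $\varphi$ of $\mathbb Z^k$.

Now let $\Lambda$ act on $\tilde X$ through $\pi_0(w)=\overline{\varphi(d(w))}\,\pi(w)$. The shifts of this action are $\varphi(n)T^n$. Let $Z$ be the component of $\xi_o$. It meets every circle $\mathbb T\xi_x$, since $x$ and $o$ have a common shift.

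Suppose $\eta$ and $\lambda\eta$ both lie in $Z$. Scalars permute the components, so $\lambda\xi_o\in Z$. Thus $\varphi(n)T^n\xi_o=\lambda\varphi(m)T^m\xi_o$ for some $m,n$. This says that $(m-n,\lambda\varphi(m-n))\in\Gamma$, so $\lambda=1$.

Hence $Z$ meets each circle exactly once. It is therefore an orthonormal basis, and each $\pi_0(w)$ maps it into itself. ∎

**Lemma 2 (pumping).** *There is a map $\gamma:\mathbb Z^k\to X$ such that, for all $p,q\in\mathbb Z^k$ and $n\in\mathbb N^k$:*

1. $T^n\gamma(p)=\gamma(p-n)$;
2. $\gamma(p)=\gamma(q)$ *if and only if* $p-q\in K$;
3. $\gamma(p)\sim\gamma(q)$ *if and only if* $p-q\in L$.

*Proof.* Choose finitely many relations $T^ao=T^bo$ whose differences $a-b$ generate $K$, and finitely many relations $T^ao\sim T^bo$ whose differences generate $L$. Call a point *good* if it satisfies all these relations in place of $o$. Shifts of good points are good.

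Let $N\in\mathbb N^k$ dominate all the exponents $a,b$ that occur. Since $\Lambda^N$ is finite, there are $r<s$ such that the good points $y=T^{r\mathbf 1}o$ and $z=T^{s\mathbf 1}o$ satisfy $\tau_N(y)=\tau_N(z)$. Put $\nu=(s-r)\mathbf 1$ and $w=\tau_\nu(y)$, so that $y=wz$.

We claim that $w^jz$ is good for every $j\ge0$. For $a\le N$ put $u_a=\tau_a(y)=\tau_a(z)$ and $w_a=\tau_\nu(T^ay)$. Expanding $\tau_{\nu+a}(y)$ by (1) in two ways gives
$$
w\,u_a=u_a\,w_a .
$$
Therefore $w^jz=w^ju_a\,T^az=u_aw_a^{\,j}\,T^az$, that is,
$$
T^a(w^jz)=w_a^{\,j}\,T^az.\tag{3}
$$
Take one of the chosen relations, with exponents $a,b$. It holds for $y$, so $w_a=w_b$. It holds for $z$, so by (3) it holds for $w^jz$. This proves the claim.

Define
$$
\gamma(p)=T^{j\nu-p}(w^jz)\qquad\text{for any }j\ge0\text{ with }j\nu\ge p .
$$
Such $j$ exist because $\nu\ge\mathbf 1$. The choice does not matter because $T^\nu(w^{j+1}z)=w^jz$. Property 1 is immediate.

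Every $\gamma(p)$ is good. So each chosen relation gives $\gamma(p-a)=\gamma(p-b)$, respectively $\gamma(p-a)\sim\gamma(p-b)$, for all $p\in\mathbb Z^k$. Thus $\gamma$ is invariant under the generators of $K$, and $\tau\circ\gamma$ under those of $L$. This proves the "if" parts of 2 and 3.

Finally, property 1 gives $p-q\in D(\gamma(p),\gamma(q))$, and likewise in $\Omega$. This proves the "only if" parts. ∎

Put $c(x)=D(x,o)\in G$. By (2), we have $c(y)-c(x)=D(y,x)$ and $c(wx)=c(x)+d(w)$.

**Lemma 3 (fibres).** *The map $c$ sends the $\sim$-class of $x$ bijectively onto $c(x)+H$.*

*Proof.* If $y\sim x$, then $D(y,x)\subseteq L$, so $c(y)\in c(x)+H$.

If $y\sim y'$ and $c(y)=c(y')$, then $0\in D(y,y')$, so $T^ny=T^ny'$ for some $n$. Also $\tau_n(y)=\tau_n(y')$, so $y=y'$.

Given $h\in L$, write $h=m-n$ with $T^mx\sim T^nx$, and put $y=\tau_m(x)\,T^nx$. Then $y\sim\tau_m(x)\,T^mx=x$ and $h\in D(y,x)$. ∎

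**Lemma 4 (compressions).** *Let $Y\subseteq X$ be nonempty and closed under shifts, and let $\rho$ be the compression of $\pi_{X,\varphi}$ to $\ell^2(Y)$. Then $\rho$ is a representation, and $\pi_{X,\varphi}$ is a minimal ∗-dilation of it. If distinct points of $X$ have distinct tails, then $\rho$ is irreducible.*

*Proof.* For $w\in\Lambda^n$, the vector $\pi_{X,\varphi}(w)^*\delta_y$ is a multiple of $\delta_{T^ny}$. So $\ell^2(Y)$ is invariant under the adjoints, and $\rho$ is multiplicative. By connectedness every $x\in X$ has a shift in $Y$. Thus $X=\Lambda Y$, which gives minimality.

The range of $\rho(w)$ is $\ell^2(\{y\in Y:\tau_n(y)=w\})$. If tails separate points, then for $y\in Y$,
$$
\bigcap_n\operatorname{ran}\rho(\tau_n(y))=\mathbb C\delta_y .
$$
An operator $A$ commuting with $\rho$ preserves these ranges, so $A\delta_y=a(y)\delta_y$ for some scalars $a(y)$. Since $\rho(\tau_n(y))\delta_{T^ny}\in\mathbb T\delta_y$, we have $a(y)=a(T^ny)$. Any two points have a common shift, so $A$ is scalar. ∎

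## 4. Proof of the theorem

By Lemma 1 we may assume that $\pi=\pi_{X,\varphi}$. Take $\gamma$ from Lemma 2. It induces a bijection of $G$ onto a subset $Y\subseteq X$ that is closed under shifts.

**(a)** Let $\sigma$ be the compression of $\pi$ to $\ell^2(Y)\cong\ell^2(G)$. By Lemma 4, $\pi$ is a minimal ∗-dilation of $\sigma$. (It is the only one; see §5.1.)

Put $t_i(g)=\tau_{\varepsilon_i}(\gamma(g+\varepsilon_i))$. For $e\in\Lambda^{\varepsilon_i}$, unique factorisation of $\gamma(g')$ shows that
$$
e\gamma(g)=\gamma(g')\iff g'=g+\varepsilon_i\ \text{ and }\ e=t_i(g).
$$
So $\sigma$ is the group construction with labels $t_i$ and scalars $\alpha_i=\varphi(\varepsilon_i)$.

By (1), $\tau_n(\gamma(g))$ is a product of letters $t_i(g-p)$, where the list of pairs $(i,p)$ depends only on $n$. Hence $h$ is a symmetry of $\sigma$ exactly when $\gamma(g+h)\sim\gamma(g)$ for all $g$. By Lemma 2, this means $h\in H$.

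**(b)** View $\chi\in\widehat H$ as a character of $L$ that is trivial on $K$. Its extension $\tilde\chi$ is then a character of $G$. Let
$$
\pi_\chi=\pi_{\Omega,\,\varphi\tilde\chi},
$$
and let $\sigma_\chi$ be its compression to $\ell^2(\tau(Y))$. Apply Lemma 4 to the system $\Omega$ and its subsets $\Omega$ and $\tau(Y)$. It shows that $\pi_\chi$ and $\sigma_\chi$ are irreducible, and that $\pi_\chi$ is a minimal ∗-dilation of $\sigma_\chi$.

The map $\tau\circ\gamma$ has the properties in Lemma 2 for $\Omega$, where both groups equal $L$. So the proof of (a) shows that $\sigma_\chi$ is a group construction on $\mathbb Z^k/L=G/H$ with trivial symmetry group.

Define $U:\ell^2(X)\to L^2(\widehat H;\ell^2(\Omega))$ by
$$
(U\delta_x)(\chi)=\tilde\chi(c(x))\,\delta_{\tau(x)} .
$$
As $x$ runs through the points with a given tail, $c(x)$ runs once through a coset $g+H$, by Lemma 3. The functions $\chi\mapsto\tilde\chi(g)\chi(h)$, for $h\in H$, form an orthonormal basis of $L^2(\widehat H)$, because the first factor is a fixed unimodular Borel function. Hence $U$ is unitary.

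Since $c(wx)=c(x)+d(w)$,
$$
(U\pi(w)\delta_x)(\chi)=(\varphi\tilde\chi)(d(w))\,\tilde\chi(c(x))\,\delta_{w\tau(x)}=\pi_\chi(w)\,(U\delta_x)(\chi).
$$
This is the decomposition of $\pi$.

For $h\in H$ we have $\gamma(g+h)\sim\gamma(g)$ and $c(\gamma(g+h))=c(\gamma(g))+h$. By Lemma 3, $Y$ is therefore a union of $\sim$-classes. So $U$ maps $\ell^2(Y)$ onto $L^2(\widehat H;\ell^2(\tau(Y)))$, and compressing gives the decomposition of $\sigma$.

**(c)** If $H=0$, each integral in (b) has a single term, which is irreducible. If $0\ne h\in H$, multiplication by $\chi\mapsto\chi(h)$ is a nonscalar unitary commuting with each integral. ∎

## 5. Complements

### 5.1 Uniqueness of the dilation

Speaking of *the* minimal ∗-dilation is justified by [6, 11]. For completeness, here is the argument.

Let $\pi$ be any minimal ∗-dilation of a group construction $\sigma$ on $\mathcal M$. We have $\sum_{w\in\Lambda^n}\sigma(w)\sigma(w)^*=I$ for $n=\varepsilon_i$, and hence for all $n$. So for $\xi\in\mathcal M$,
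$$
\sum_{w\in\Lambda^n}\|P_{\mathcal M}\pi(w)^*\xi\|^2=\|\xi\|^2=\sum_{w\in\Lambda^n}\|\pi(w)^*\xi\|^2 .
$$
Thus $\pi(w)^*\xi=\sigma(w)^*\xi$. It follows that for $n\ge d(u)$,
$$
\pi(u)\xi=\sum_{w\in\Lambda^{n-d(u)}}\pi(uw)\,\sigma(w)^*\xi .
$$
The isometries $\pi(v)$ with $v\in\Lambda^n$ have orthogonal ranges. Hence $\sigma$ determines all inner products $\langle\pi(u)\xi,\pi(u')\xi'\rangle$. By minimality, it determines $\pi$ up to a unitary fixing $\mathcal M$.

### 5.2 Unitary equivalence

The same lemmas give the classification up to unitary equivalence, which [5] treats type by type. In rank 2, the six types correspond to $K$ having rank two, being zero, or being $\mathbb Z(a,b)\neq0$ with $b=0$, $a=0$, $ab>0$ or $ab<0$.

**Proposition.** *Let $X$ and $X'$ be connected. Then $\pi_{X,\varphi}\cong\pi_{X',\varphi'}$ if and only if $\tau(X)=\tau(X')$, $K_X=K_{X'}$, and $\varphi=\varphi'$ on this group. In particular, the $\pi_\chi$ in the theorem are pairwise inequivalent.*

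*Proof.* Write $\pi=\pi_{X,\varphi}$. For $\omega=(\omega_n)\in\prod_n\Lambda^n$, the space $E_\omega=\bigcap_n\operatorname{ran}\pi(\omega_n)$ equals $\ell^2(\tau^{-1}(\omega))$. So $\Omega$ is a unitary invariant.

Fix $\omega\in\Omega$. If $\tau(x)=\omega$, then $\pi(\omega_n)^*\delta_x=\overline{\varphi(n)}\,\delta_{T^nx}$. By Lemma 3, $T^mx=T^nx$ holds exactly when $T^m\omega=T^n\omega$ and $m-n\in K$. This condition does not depend on the choice of $x$. Hence
$$
\{(m-n,\lambda):\pi(\omega_n)^*=\lambda\,\pi(\omega_m)^*\text{ on }E_\omega\}
$$
is the graph of $\varphi|_K$. So $K$ and $\varphi|_K$ are unitary invariants too.

Conversely, suppose the invariants agree, and choose base points with the same tail $\omega^0$. By Lemma 3, the map $(\tau,c)$ identifies each of $X$ and $X'$ with
$$
\{(\omega,g)\in\Omega\times G: g\subseteq D(\omega,\omega^0)\},\qquad w(\omega,g)=(w\omega,\,g+d(w)).
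$$
The diagonal unitary $\delta_{(\omega,g)}\mapsto(\varphi'\overline\varphi)(g)\,\delta_{(\omega,g)}$ then intertwines the two representations. ∎

### 5.3 Why one must shift before extending

Lemma 2 first moves from $o$ to a shift of $o$. This cannot be avoided. Take the reverse 3-cycle semigroup considered in [5, §4]:
$$
e_1f_1=f_1e_2,\qquad e_2f_1=f_2e_1,\qquad e_1f_2=f_1e_1,\qquad e_2f_2=f_2e_2 .
$$
Let $G=\mathbb Z^2/\mathbb Z\varepsilon_1\cong\mathbb Z$. On $\ell^2(\{n\le0\})$ define
$$
\sigma(e_1)\delta_0=\delta_0,\quad \sigma(f_1)\delta_{-1}=\delta_0,\quad \sigma(e_2)\delta_n=\delta_n,\quad \sigma(f_2)\delta_{n-1}=\delta_n\qquad(n<0),
$$
with all other values zero. The four relations hold, so this is a partial group construction on the negative half of $G$.

A group construction on all of $G$ must satisfy $t_1(g+\varepsilon_2)\,t_2(g)=t_2(g)\,t_1(g)$. No relation has the form $e_if_j=f_je_1$, so $t_1$ never takes the value $e_1$. Thus $e_1$ acts as zero in every group construction on $G$, and none of them dilates $\sigma$.

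The extension theorem in §4 of the arXiv version of [7] asserts that such a dilation always exists. The example shows that an initial part of the data may have to be discarded first, as Lemma 2 does.

## References

1. P. Ara, R. Hazrat, H. Li and A. Sims, *Graded Steinberg algebras and their representations*, arXiv:1704.01214.
2. O. Bratteli and P. E. T. Jorgensen, *Iterated function systems and permutation representations of the Cuntz algebra*, Mem. Amer. Math. Soc. 139 (1999), no. 663.
3. A. Brothier, A. Sims and D. Wijesena, *Classification of representations of higher-rank graph C∗-algebras*, arXiv:2604.15883.
4. K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999), 401–430.
5. K. R. Davidson, S. C. Power and D. Yang, *Atomic representations of rank 2 graph algebras*, J. Funct. Anal. 255 (2008), 819–853; arXiv:0705.4498. Section numbers refer to the arXiv version.
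6. K. R. Davidson, S. C. Power and D. Yang, *Dilation theory for rank 2 graph algebras*, J. Operator Theory 63 (2010), 245–270.
7. K. R. Davidson and D. Yang, *Representations of higher rank graph algebras*, New York J. Math. 15 (2009), 169–198; arXiv:0804.3802.
8. C. Farsi, E. Gillaspy, P. Jorgensen, S. Kang and J. Packer, *Purely atomic representations of higher-rank graph C∗-algebras*, arXiv:1806.03570.
9. M. Ionescu and D. P. Williams, *Irreducible representations of groupoid C∗-algebras*, arXiv:0712.0596.
10. A. Kumjian and D. Pask, *Higher rank graph C∗-algebras*, New York J. Math. 6 (2000), 1–20.
11. A. Skalski and J. Zacharias, *Poisson transform for higher-rank graph algebras and its applications*, J. Operator Theory 63 (2010), 425–454.
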